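\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\SG}{\mathbb S}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\ep}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Cutoff for card-cyclic-to-random shuffling,\\ with and without relabeling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In one round of card-cyclic-to-random shuffling, the cards labeled $1,\ldots,n$ are taken out one after another, and each is put back at a uniformly random position. Jonasson showed that if the cards are relabeled by position before every round, then mixing takes order $n\log n$ steps. We prove that this shuffle has cutoff at $n\log n/(2\log(1/\lambda))$ steps, with a window of order $n$ and a Gaussian limit profile. Here $\lambda$ is the second eigenvalue of an explicit integral operator. We also prove that the shuffle without relabeling has cutoff, at $(0.2393\ldots)\,n\log n$ steps. These results answer a question of Pinsky and a question of Morris, Ning and Peres.
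\end{abstract}

\noindent{\em Short title: Cutoff for card-cyclic-to-random shuffling}

\section{Introduction}

Many card shuffles have a cutoff: their distance from the uniform distribution falls from nearly $1$ to nearly $0$ in a time that is negligible compared with the mixing time. Diaconis and Shahshahani \cite{DSh} located the cutoff for random transpositions of $n$ cards at $\frac12n\log n$ steps. For the shuffle that moves a random card to a random position, it is at $\frac34n\log n$, by Subag \cite{Su} and Bernstein and Nestoridi \cite{BN}. Less is known when the cards to be moved are chosen systematically, as in the cyclic-to-random transpositions studied by Mossel, Peres and Sinclair \cite{MPS}.

Pinsky \cite{Pinsky} introduced a systematic insertion shuffle. A {\em round} has $n$ {\em steps}, and in the $i$th step the card labeled $i$ is removed and reinserted at a uniformly random position. Initially the labels agree with the positions. If the labels are kept from round to round, one gets the card-cyclic-to-random (CCR) shuffle. If they are reset to the current positions before each round, one gets the card-cyclic-to-random shuffle with relabeling (CCRR). The rounds of CCRR form a random walk on the symmetric group $\SG_n$, and Pinsky asked for which numbers of rounds its distance from uniform tends to $0$, and for which it tends to $1$.

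Morris, Ning and Peres \cite{MNP} placed the mixing time of CCR between about $0.16\,n\log n$ and $6.59\,n\log n$, and asked whether there is a cutoff. Jonasson \cite{Jo} showed that CCRR also mixes in order $n\log n$ steps. His lower bound has a constant of about $0.04$ and rests on a computer-assisted eigenvalue estimate, while the upper bound is that of \cite{MNP}. We know of no later improvement for either shuffle. Our main result determines the distance from uniform for CCRR at every step, up to an error that tends to $0$.

The function $h(s)=e(s-1+e^{-s})$ is an increasing bijection of $[0,1]$. Let $s(y)$ be its inverse, and put
\begin{equation}\label{ek}
k(r,y)=e^{r-1}\left(1+\frac{{\bf 1}\{r<s(y)\}}{e^{s(y)}-1}\right),\qquad Tg(y)=\int_0^1g(r)k(r,y)\,dr .
\end{equation}
The kernel $k$ is doubly stochastic. It is the limiting transition density for one card in one round, found in \cite[Theorem 4]{Pinsky}. Let $\lambda$ be the spectral radius of $T$ on the mean zero functions in $L^2[0,1]$. Lemma \ref{lspec} shows that $0<\lambda<1$ and that $\lambda$ is a simple eigenvalue. Choose real $\phi$ and $\psi$ with $T\psi=\lambda\psi$, $T^*\phi=\lambda\phi$ and $\int\phi\psi=1$. A fraction $\theta\in[0,1]$ of a round corresponds to the operator
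\[
T_\theta g(y)=\int_0^\theta e^{r-\theta}g(r)\,dr+e^{-\theta}\times
\begin{cases}
\dfrac{1}{e^s-1}\displaystyle\int_0^se^rg(r)\,dr,& y=e^{\theta-1}h(s),\ 0<s\le\theta,\\[3mm]
g(x),& y=1-e^\theta(1-x),\ \theta<x\le1 .
\end{cases}
\]
Thus $T_0=I$ and $T_1=T$. Put $\kappa(\theta)=\|\phi\|_2\|T_\theta\psi\|_2$, and let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{ta}
The function $\kappa$ is continuous and positive, and for the CCRR shuffle
\[
\lim_{n\to\infty}\ \sup_{t\ge0,\ 0\le j<n}\left|d_n(tn+j)-\left(2\Phi\Big(\tfrac12\kappa(j/n)\sqrt n\,\lambda^t\Big)-1\right)\right|=0 .
\]
In particular, for every $\ep\in(0,1)$,
\[
\tmix(\ep)=\frac{n\log n}{2\log(1/\lambda)}+O_\ep(n).
\]
\end{theorem}

Here $t$ and $j$ are integers, $d_n(N)$ is the total variation distance between the law of the deck after $N$ steps and the uniform distribution $\pi$, and $\tmix(\ep)=\min\{N:d_n(N)\le\ep\}$. The computations in \cite{Jo} for a discretization of $k$ suggest that $0.21<\lambda<0.22$, which corresponds to a cutoff constant of about $0.32$ to $0.33$. We do not certify these digits, and our proofs use no numerical computation.

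The same tools settle the question of \cite{MNP}. Let $\alpha=2.0888\ldots$ be the least real part of a nonzero root of $e^\zeta=1+\zeta$. The constant in the lower bound of \cite{MNP} is $1/(2+2\alpha)$.

\begin{theorem}\label{tb}
For the CCR shuffle and every $\ep\in(0,1)$,
\[
\tmix(\ep)=(1+o(1))\frac{n\log n}{2\alpha}.
\]
The same holds if the distance is maximized over the starting order.
\end{theorem}

Theorem \ref{tb} is proved in the appendix. For CCR we do not determine the window.

\section{Proof of the main result}

Instead of comparing the law of the deck directly with $\pi$, we compare it with the same law with two cards exchanged. The proof has five parts.
\begin{enumerate}
\item Give an exact description of a round in terms of cards thrown independently into slots.
\item Deduce that two given cards move almost independently of each other and of the relative order of all the other cards.
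\item Find the leading term in the convergence of the chain with kernel $k$.
\item Show that the effect of exchanging two cards is multiplicative over blocks of rounds. A Poincar\'e inequality then identifies the law of the deck at the end of a round.
\item Treat an unfinished round, and apply the combinatorial central limit theorem.
\end{enumerate}

A deck is a permutation $\sigma$, where $\sigma(a)$ is the position of card $a$. Let $\mu_n$ be the law of one round started from the identity. If the cards are named by their initial positions, the CCRR deck after $t$ rounds is $X_t=\sigma_t\cdots\sigma_1$, with $\sigma_1,\sigma_2,\ldots$ independent of law $\mu_n$.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product with respect to the uniform probability measure on $[0,1]$, $[n]=\{1,\dots,n\}$ or $[n]^2$. The sum of the absolute values of the entries of a vector is written $|\cdot|_1$. Let $I_q=((q-1)/n,q/n]$, and for a function $g$ on $[0,1]$ let $g_n(q)$ be its average over $I_q$. Let $k_t$ be the $t$-step kernel of $k$, and put $K_t(a,q)=\int_{I_q}k_t(a/n,y)\,dy$. Throughout, $n$ is large.

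Since $h(s)\asymp s^2$ and $h'(s)=e(1-e^{-s})\asymp s$, we have
\begin{equation}\label{ekb}
e^{-1}\le k(r,y)\le Cy^{-1/2},\qquad \int_0^1|k(r,y)-k(r',y)|\,dy\le C|r-r'| .
\end{equation}
Also $k(r,\cdot)$ is constant up to $h(r)$ and decreasing afterwards, so its variation on $[1/n,1]$ is $O(\sqrt n)$. Hence each of the following changes the vector $K_1(a,\cdot)$ by $O(n^{-1/2})$ in $|\cdot|_1$: replacing it by $k(a/n,\cdot/n)/n$, changing $a$ or $n$ by one, and shifting all entries beyond a given index by one place. We call these {\em rounding errors}.

For an ordered list $\cL$ of distinct cards, let $\pi_\cL$ be uniform on the decks in which these cards appear in the listed order.

\begin{lemma}\label{llist}
Removing a card $c$ and reinserting it uniformly turns $\pi_\cL$ into the mixture $\E[\pi_{\cL'}]$, where $\cL'$ is obtained as follows. If $c\notin\cL$, then $\cL'=\cL$. If $c\in\cL$, pick $c'$ uniformly among all $n$ cards; replace $c$ by $c'$ if $c'\notin\cL$, and delete $c$ from the list otherwise.
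\end{lemma}

\begin{proof}
Under both laws the position of $c$ is uniform given the order $z$ of the other cards, so it is enough to compare the laws of $z$. The case $c\notin\cL$ is immediate. Suppose that $c\in\cL$ and that $\cL$ has length $L$. Under both laws $z$ respects the list with $c$ deleted. Let $g$ be the number of cards in $z$ between the two list neighbors of $c$, a missing neighbor being replaced by the corresponding end of the deck. The probability of $z$ is $(g+1)L!/n!$ under $\pi_\cL$, and under the mixture it is
\[
\frac Ln\cdot\frac{(L-1)!}{(n-1)!}+\frac gn\cdot\frac{L!}{(n-1)!}=(g+1)\frac{L!}{n!}. \qedhere
\]
\end{proof}

Start from the list $(1,\ldots,n)$ and apply the lemma to $c=1,\ldots,j$. The list then consists of the cards that have re-entered it, in order of re-entry, followed by $j+1,\ldots,n$. The same list process can be generated as follows. Take $n$ empty slots and independent uniform $\xi_1,\ldots,\xi_n\in[n]$. At time $i$, put card $i$ in slot $\xi_i$ and {\em evict} the card that was there, if any. The cards in slots are the unlisted ones, and each of them is the next to be evicted with probability $1/n$. By symmetry among the slots, given the evictions, the unlisted cards are placed by a uniformly random injection. This proves the following description.

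\begin{quote}
After $j$ throws, fill the vacant slots from the top with the evicted cards in order of eviction, followed by $j+1,\ldots,n$. The resulting deck has the law of the first $j$ steps of a round.
\end{quote}

For a full round, let $\sigma$ be the resulting deck, $P=\{p_1<p_2<\cdots\}$ the set of times at which there is an eviction, and $V=\{v_1<v_2<\cdots\}$ the set of vacant slots. The card evicted at time $p_l$ is $r_l:=\sigma^{-1}(v_l)$. Then
\begin{equation}\label{etriple}
(\sigma,V,P)\mbox{ is uniform on the triples with $|V|=|P|$ and $r_l<p_l$ for all $l$.}
\end{equation}
Indeed, for any such triple the arrows $r_l\to p_l$ split $[n]$ into increasing paths. Exactly one $\xi$ produces the triple: it sends all cards on the path ending at $c$ to slot $\sigma(c)$. Note also that, given $V$, $P$ and $r_1,\ldots,r_{l-1}$, the card $r_l$ is uniform among the $p_l-l$ cards that are in slots just before time $p_l$.

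Let $G$ be the event that, for all intervals $I\subset[n]$ and all $q$,
\begin{equation}\label{eG}
\Big||P\cap I|-\sum_{j\in I}(1-e^{-j/n})\Big|\le3\sqrt{|I|}\log n,\qquad
\big||V\cap[1,q)|-q/e\big|\le3\sqrt n\log n .
\end{equation}
Then $\Pro(G^c)=O(1/n)$. To see this, let $m_j$ be the number of occupied slots at time $j$. Both $m_j$ and $|V\cap[1,q)|$ change by at most one when one $\xi_i$ is changed, and their means are $n(1-e^{-j/n})+O(1)$ and $q/e+O(1)$. Apply Azuma's inequality to their Doob martingales and to the martingale sums $\sum_{j\in I}({\bf 1}\{j\in P\}-m_{j-1}/n)$, and take a union bound. The same argument gives (\ref{eG}), as written, for a round with $n-1$ cards.

Let $\sigma^{-a}\in\SG_{n-1}$ be the deck obtained by discarding card $a$ and renumbering cards and positions in increasing order. We identify $\sigma$ with the pair $(\sigma^{-a},\sigma(a))$. The next lemma is the main estimate.

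\begin{lemma}\label{ldel}
Let $\sigma$ have law $\mu_n$. Uniformly in $a$, the law of $(\sigma^{-a},\sigma(a))$ is within $O(n^{-1/20})$ in total variation of $\mu_{n-1}\otimes K_1(a,\cdot)$.
\end{lemma}

\begin{proof}
Put $\delta=n^{-1/20}$ and $\ell=\lceil n^{1/3}\rceil$.

We first show that the event $a\notin P$ is almost independent of $\sigma$. Let $I\subset[n]$ be an interval of $\ell$ integers containing $a$, and let $\cG$ be generated by $\sigma$, $V$ and $P\setminus I$. Then $\cG$ determines $|P\cap I|$ and the cards evicted during $I$. With probability at least $1-\ell^2/n$ the $\xi_j$, $j\in I$, are distinct, and then all these cards are smaller than $\min I$. Whenever they are all smaller than $\min I$, (\ref{etriple}) shows that $P\cap I$ is conditionally uniform among the subsets of $I$ of its size, so that $\Pro(a\notin P|\cG)=1-|P\cap I|/\ell$. On $G$ this equals $e^{-a/n}+O(n^{-1/6}\log n)$. Hence $\E|\Pro(a\notin P|\sigma)-e^{-a/n}|=O(\delta)$, which gives
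\begin{equation}\label{e1}
\sum_{\rho,q}\big|\mu_n(\rho,q)-e^{a/n}\Pro(\sigma=(\rho,q),\,a\notin P)\big|=O(\delta).
\end{equation}

Next we bound the last probability from below. Fix $q\in[n]$. Let $\eta\in[n-1]^{n-1}$ be a sequence of throws for $n-1$ cards, with triple $(\rho,V',P')$. For the rest of the proof $p_l$, $r_l$ and $G$ refer to this triple, and $p_0=0$, $p_{|P'|+1}=n$. Put
\[
i=|V'\cap[1,q)|,\qquad Z_q=\#\{j:\ p_i<j<p_{i+1},\ j\ge a\}.
\]
Add a new card $a$ and a new slot $q$, moving the old numbers from $a$ on and from $q$ on up by one. The new card may be thrown into the new slot. It may also be thrown into the slot of one of the $Z_q$ cards $j$. Such a $j$ was the first card in its slot, so card $a$ evicts nobody. It is itself the $(i+1)$st card to be evicted, and $q$ is the $(i+1)$st vacant slot. All $1+Z_q$ choices therefore give $\sigma=(\rho,q)$ and $a\notin P$. Different $\eta$ and different choices give different $\xi$. Since $(n-1)^{n-1}/n^n\ge1/(en)$, taking $\eta$ uniform gives
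\begin{equation}\label{e2}
e^{a/n}\Pro(\sigma=(\rho,q),\,a\notin P)\ge\frac1n\mu_{n-1}(\rho)\,e^{a/n-1}\big(1+\E[Z_q|\rho]\big).
\end{equation}

Write $s=s(q/n)$. We claim that
\begin{equation}\label{e3}
\E\left[\Big(\frac1{e^s-1}-\E[Z_q|\rho]\Big)^+\right]=O(\delta)\qquad\mbox{if }a/n+\delta\le s\le1-\delta .
\end{equation}
On $G$ we have $|P'\cap[1,j]|=nh(j/n)/e+O(\sqrt n\log n)$ and $i=nh(s)/e+O(\sqrt n\log n)$. It follows that $i\ge1$, that $i+\ell\le|P'|$, and that for $i\le l\le i+\ell$,
\[
p_l/n=s+O(\delta^{-1}n^{-1/2}\log n),\qquad p_l\ge a,\qquad p_l-l\ge\delta n/3 .
\]
Now apply (\ref{eG}) to $I=(p_i,p_{i+\ell}]$, which has $|I|\ge\ell$. This gives $\ell/|I|=1-e^{-s}+O(n^{-1/6}\log n)$. Since $\delta^{-2}n^{-1/6}\log n=O(\delta)$,
\begin{equation}\label{e4}
\frac{|I|}{\ell}-1=\frac1{e^s-1}+O(\delta)\qquad\mbox{on }G.
\end{equation}

Let $\cG'$ be generated by $\rho$, $V'$ and the $p_l$ with $l\le i$ or $l\ge i+\ell$. Let $A\in\cG'$ be the event that $i+\ell\le|P'|$, $p_i\ge a$, and $r_l\le p_i$ for all $i<l<i+\ell$. Conditioning on $(V',P')$, which determines $G$, we get
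\[
\Pro(G\setminus A)\le\ell\cdot\frac{C\ell/\delta}{\delta n/3}=O(n^{-7/30}).
\]
On $A$, (\ref{etriple}) shows that given $\cG'$ the points $p_{i+1},\ldots,p_{i+\ell-1}$ form a uniform $(\ell-1)$-subset of the integers in $(p_i,p_{i+\ell})$. The $\ell$ spacings are then exchangeable, so $\E[Z_q|\cG']=|I|/\ell-1$. By (\ref{e4}) and Jensen's inequality, the left side of (\ref{e3}) is at most $O(\delta)+\delta^{-1}\Pro((A\cap G)^c)=O(\delta)$. This proves the claim.

Finally, compare the right side of (\ref{e2}) with $\mu_{n-1}(\rho)k(a/n,q/n)/n$. If $s\le a/n$ there is no deficit. The $q$ covered by (\ref{e3}) contribute a total deficit $O(\delta)$. Each remaining $q$ contributes at most $1/(n(e^s-1))$, and its value of $s$ lies in one of two intervals of length $\delta$. Since $1/(e^s-1)$ is decreasing and $dy/(e^s-1)=e^{1-s}ds$, these contributions also sum to $O(\delta)$. Together with (\ref{e1}) and a rounding error, this gives
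\[
\sum_{\rho,q}\big(\mu_{n-1}(\rho)K_1(a,q)-\mu_n(\rho,q)\big)^+=O(\delta),
\]
and the left side is the total variation distance.
\end{proof}

For fixed cards $a\ne a'$, let $x^-\in\SG_{n-2}$ be the deck $x$ with these two cards discarded. We identify $x$ with $(x^-,x(a),x(a'))\in\SG_{n-2}\times[n]^2$.

\begin{lemma}\label{ltwo}
Start CCRR from any deck $x$. With failure probability $O(tn^{-1/20})$, the process $(X_u^-,X_u(a),X_u(a'))_{u\le t}$ can be coupled to agree with $(W_u,\lceil nY_u\rceil,\lceil nY'_u\rceil)_{u\le t}$. Here $W$, $Y$, $Y'$ are independent, $W$ is CCRR on $n-2$ cards started from $x^-$, and $Y$, $Y'$ have kernel $k$ and start from $x(a)/n$, $x(a')/n$.
\end{lemma}

\begin{proof}
Suppose that the two cards are in positions $b$ and $b'$ and that the next round is $\sigma$. Then $X^-$ is multiplied by the permutation obtained from $\sigma$ by discarding $b$ and $b'$. Apply Lemma \ref{ldel} first to $b$, and then to $b'$ in the remaining deck of $n-1$ cards. Up to an error $O(n^{-1/20})$, this produces a permutation of law $\mu_{n-2}$ and positions $q\in[n]$, $q'\in[n-1]$, all independent. We have $\sigma(b)=q$ and $\sigma(b')=q'+{\bf 1}\{q'\ge q\}$. Given $q$, the latter has law $K_1(b',\cdot)$ up to rounding errors. By (\ref{ekb}), replacing $b/n$ and $b'/n$ by any points of $I_b$ and $I_{b'}$ costs $O(1/n)$. Now couple one round at a time.
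\end{proof}

We turn to the kernel $k$. The useful fact is that $T$ preserves monotonicity.

\begin{lemma}\label{lspec}
There are $\lambda\in(0,1)$, a continuous function $\phi$ on $[0,1]$ and a strictly increasing $\psi\in L^2$ such that
\begin{equation}\label{espec}
\sup_r\|k_t(r,\cdot)-1-\lambda^t\phi(r)\psi\|=o(\lambda^t)\qquad\mbox{as }t\to\infty .
\end{equation}
They satisfy $T\psi=\lambda\psi$, $T^*\phi=\lambda\phi$, $\int\phi=\int\psi=0$ and $\int\phi\psi=1$. Moreover $|\psi(y)|\le C_\ep y^{-\ep}$ for every $\ep>0$.
\end{lemma}

By (\ref{espec}), these are the $\lambda$, $\phi$ and $\psi$ of the introduction, up to a scaling that does not affect $\kappa$.

\begin{proof}
For $u\in L^2$, let $Ju$ be the mean zero function with $y(Ju)'(y)=u(y)$. By Hardy's inequality $J$ is bounded on $L^2$, and by Cauchy--Schwarz $Ju(y)=O(y^{-1/2})$. Write $s=s(y)$, so that $s'=e^{s-1}/(e^s-1)$. Differentiating (\ref{ek}) gives
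\begin{equation}\label{eder}
y(Tg)'(y)=\frac{ye^{2s-2}}{(e^s-1)^3}\Big((e^s-1)g(s)-\int_0^se^rg(r)\,dr\Big).
\end{equation}
An integration by parts now shows that $TJ=JM$, where
\[
Mu(y)=\frac{ye^{2s-2}}{(e^s-1)^3}\int_0^s\frac{e^r-1}{r}\,u(r)\,dr .
\]
The kernel of $M$ lies between two positive multiples of $s^{-1}{\bf 1}\{r<s\}$, and $s\asymp\sqrt y$. So $M$ is Hilbert--Schmidt, and $M1$ is bounded below by a positive constant. Hence the spectral radius $\lambda$ of $M$ is positive.

The Krein--Rutman theorem \cite{KR} says that if a compact positivity preserving operator on $L^2$ has positive spectral radius, then this radius is an eigenvalue with a nonnegative eigenfunction. Let $u$ and $v$ be such eigenfunctions of $M$ and $M^*$. Since $h$ is strictly convex, $s(y)>y$ on $(0,1)$, and the iterates $s^{\circ m}(y)$ increase to $1$. The kernel of $M^m$ is positive for $r<s^{\circ m}(y)$. Thus $u,v>0$ almost everywhere, and we may assume that $\langle u,v\rangle=1$.

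Suppose that $Mf=zf$ with $f\ne0$ and $|z|=\lambda$. Then $M|f|\ge|Mf|=\lambda|f|$, and integration against $v$ forces equality. So $f$ has constant argument on $(0,s(y))$ for almost every $y$, and hence on $(0,1)$. It follows that $z=\lambda$ and $\langle f,v\rangle\ne0$. The latter shows that the eigenspace is one-dimensional. There is no Jordan block, because the range of $M-\lambda$ is orthogonal to $v$ and $u$ is not. By compactness, $\lambda^{-t}M^t\to\langle\cdot,v\rangle u$ in operator norm.

Apply (\ref{eder}) to $g=k(r,\cdot)$ and use (\ref{ekb}). This shows that $k_2(r,\cdot)-1=Ju_r$ with $|u_r(y)|\le Cy^{-1/4}$. By dominated convergence, $r\mapsto u_r$ is continuous into $L^2$. Since $k_t(r,\cdot)-1=JM^{t-2}u_r$, we obtain (\ref{espec}) with $\psi=Ju$ and $\phi(r)=\lambda^{-2}\langle u_r,v\rangle$.

Clearly $\psi$ is strictly increasing and $T\psi=\lambda\psi$. The assertions on $\phi$ follow from (\ref{espec}) together with $T^t1=1$, $T^t\psi=\lambda^t\psi$ and $T^{t+1}=T^tT$. Since $k\ge1/e$, the operator $T$ contracts mean zero functions in $L^1$ by the factor $1-1/e$, so $\lambda<1$. Finally, by (\ref{ek}), a bound $g=O(y^{-\ep})$ with $0<\ep<1$ implies $Tg=O(y^{-\ep/2})$. Iterating from $\psi=O(y^{-1/2})$ gives the last assertion.
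\end{proof}

The error in Lemma \ref{ltwo} is much larger than the size $n^{-1/2}$ of $\lambda^t$ at the cutoff time. We will therefore use that lemma on short blocks of rounds and multiply the results. Regarding the identities of two cards as a hidden coin is related to the collisions of Morris \cite{Mo}. Here the coin is not fair, and we keep track of its bias.

Let $x\mapsto x\tau$ be an involution of a finite set. For a measure $\nu$ on this set, define
\[
\bar\nu(x)=\frac{\nu(x)+\nu(x\tau)}2,\qquad
\beta_\nu(x)=\frac{\nu(x)-\nu(x\tau)}{\nu(x)+\nu(x\tau)},\qquad
\Delta(\nu)=\sum_x\bar\nu(x)\beta_\nu(x)^2,
\]
with $0/0=0$. We call $\beta_\nu$ the {\em bias}. On $\SG_n$, the involution will be right multiplication by a transposition $\tau=(a\ a')$, which exchanges the cards $a$ and $a'$.

\begin{lemma}\label{lbias}
{\rm(a)} Let $Q_1,\ldots,Q_m$ be substochastic matrices with $Q_i(x\tau,y\tau)=Q_i(x,y)$, and let $\nu=(Q_1\cdots Q_m)(x_0,\cdot)$. Write $\bar Q_i(x,\cdot)$ and $\beta_i(x,\cdot)$ for the symmetrization and the bias of $Q_i(x,\cdot)$. Then $\bar\nu=(\bar Q_1\cdots\bar Q_m)(x_0,\cdot)$ and
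\[
\bar\nu(x_m)\beta_\nu(x_m)=\sum_{x_1,\ldots,x_{m-1}}\prod_{i=1}^m\bar Q_i(x_{i-1},x_i)\beta_i(x_{i-1},x_i).
\]
Consequently $\Delta(\nu)\le\prod_i\max_x\Delta(Q_i(x,\cdot))$.

{\rm(b)} For measures $\nu,\nu'$ and a function $\gamma$ with $|\gamma|\le1$,
\[
\sum\bar\nu(\beta_\nu-\gamma)^2\le\sum\bar\nu'(\beta_{\nu'}-\gamma)^2+12|\nu-\nu'|_1 .
\]
\end{lemma}

\begin{proof}
Let $R$ be the permutation matrix of the involution. The matrices with entries $\bar Q_i$ and $\bar Q_i\beta_i$ are $Q_i(I+R)/2$ and $Q_i(I-R)/2$. The projections $(I\pm R)/2$ commute with every $Q_i$, which gives the two identities in (a). The inequality follows by Cauchy--Schwarz.

For (b), note that
\[
\sum\bar\nu|\beta_\nu-\beta_{\nu'}|\le|\bar\nu\beta_\nu-\bar\nu'\beta_{\nu'}|_1+|\bar\nu-\bar\nu'|_1\le2|\nu-\nu'|_1 .
\]
So replacing $\beta_\nu$ by $\beta_{\nu'}$ costs at most $8|\nu-\nu'|_1$. Replacing $\bar\nu$ by $\bar\nu'$ then costs at most $4|\nu-\nu'|_1$.
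\end{proof}

The next lemma recovers a measure from its biases. Its proof uses the martingale method for Poincar\'e inequalities of Lu and Yau \cite{LY}.

\begin{lemma}\label{lpoin}
Let $\varpi$ be a positive probability measure on $\SG_n$. Suppose that exchanging the cards in positions $b$ and $b'$ always changes $\log\varpi$ by at most $\ep_b+\ep_{b'}$, where $\ep_b\ge0$ and $\sum_b\ep_b^2\le B$. Then for every probability measure $\nu$,
\[
\|\nu-\varpi\|_{TV}^2\le\frac{C_B}n\sum_\tau\sum_\sigma\bar\nu(\sigma)\big(\beta_\nu(\sigma)-\beta_\varpi(\sigma)\big)^2 .
\]
The outer sum is over all transpositions, the bar and the biases are taken with respect to $\tau$, and $C_B$ depends only on $B$.
\end{lemma}

\begin{proof}
Expectations in this proof are under $\varpi$. We first show that for every real function $u$,
\begin{equation}\label{epoin}
\Var(u)\le\frac{C_B}n\sum_{b<b'}\mathcal E(b,b'),\qquad\mathcal E(b,b'):=\E\big[(u((b\ b')\sigma)-u(\sigma))^2\big].
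\end{equation}
Order the positions as $b_1,\ldots,b_n$. Start with the $\lfloor n/2\rfloor$ positions having the largest $\ep_b$, in decreasing order of $\ep_b$, and continue in any order. Then $\delta_i:=2\max_{l\ge i}\ep_{b_l}$ satisfies $\sum_i\delta_i^2\le8B$. Let $\cF_i$ be generated by the cards in $b_1,\ldots,b_i$, and put $U_i=\E\Var(u|\cF_i)$.

Condition on $\cF_{i-1}$. For each remaining card $c$, let $p_c$ be the probability that it is in $b_i$, and let $\varpi_c$ be the law of the deck given this as well. Exchanging two remaining cards $c,c'$ shows that $p_c\le e^{\delta_i}p_{c'}$, so $p_c\le e^{\delta_i}/(n-i+1)$. The exchange carries $\varpi_c$ to a measure with a density $R\in[e^{-2\delta_i},e^{2\delta_i}]$ with respect to $\varpi_{c'}$. With $u^{cc'}(\sigma)=u(\sigma(c\ c'))$, we have
\[
\varpi_c(u)-\varpi_{c'}(u)=\varpi_c(u-u^{cc'})+\Cov_{\varpi_{c'}}(u,R).
\]
Square this, multiply by $p_cp_{c'}/2$, sum over $c,c'$ and take expectations. By Cauchy--Schwarz,
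\[
U_{i-1}-U_i\le\frac{e^{\delta_i}}{n-i+1}\sum_{l>i}\mathcal E(b_i,b_l)+(e^{2\delta_i}-1)^2U_i .
\]
Since $U_n=0$ and $\sum_i\delta_i^2\le8B$, iteration gives
\[
\Var(u)=U_0\le C_B\sum_{i<l}\frac{\mathcal E(b_i,b_l)}{n-i+1}.
\]
Average over the orders of the last $n'=\lceil n/2\rceil$ positions. A pair among these gets a coefficient at most $(n'-1)/\binom{n'}2\le4/n$, and every other pair gets at most $2/n$. This proves (\ref{epoin}).

Now take $u=\sqrt{\nu/\varpi}$. By Cauchy--Schwarz, $\|\nu-\varpi\|_{TV}^2\le1-(\E u)^2=\Var(u)$. The sum in (\ref{epoin}) equals $\sum_\tau\sum_\sigma\bar\varpi(\sigma)(u(\sigma)-u(\sigma\tau))^2$. Using $(\sqrt x-\sqrt y)^2\le(x-y)^2$ for $x+y\ge1$, we bound its terms by
\[
\bar\nu\left(\sqrt{\frac{1+\beta_\nu}{1+\beta_\varpi}}-\sqrt{\frac{1-\beta_\nu}{1-\beta_\varpi}}\right)^2\le\frac{4\bar\nu(\beta_\nu-\beta_\varpi)^2}{(1-\beta_\varpi^2)^2}.
\]
Since $|\beta_\varpi|\le\tanh\sqrt B$, the lemma follows.
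\end{proof}

Until further notice, $t=t(n)$ satisfies $\sqrt n\lambda^t\to w\in(0,\infty)$ along a sequence of values of $n$. For $g:[n]\to\mathbb R$, put
\[
S_g(\sigma)=\lambda^t\sum_{a=1}^n\phi_n(a)g(\sigma(a)).
\]
By Lemma \ref{lspec}, $\phi_n$ and $\|\psi_n\|$ are bounded, and $\max|\psi_n|\le n^{o(1)}$.

\begin{proposition}\label{pmain}
Let $\nu$ be the law of $X_t$, and let $\varpi$ be the probability measure proportional to $\exp(S_{\psi_n})$. Then $\|\nu-\varpi\|_{TV}\to0$.
\end{proposition}

\begin{proof}
Lemma \ref{lpoin} applies with $\ep_b=2\lambda^t\|\phi\|_\infty|\psi_n(b)|$ and $B=O(1)$. So it suffices to prove that, uniformly in $\tau=(a\ a')$,
\begin{equation}\label{egoal}
\sum\bar\nu(\beta_\nu-\beta_\varpi)^2=o(\lambda^{2t}).
\end{equation}
Write $Dg(x)=g(x(a))-g(x(a'))$ and $\gamma(y)=\frac12\lambda^tD\phi_n({\rm id})D\psi_n(y)$. Then $\beta_\varpi=\tanh\gamma=\gamma+o(\lambda^t)$ uniformly, so we may replace $\beta_\varpi$ by $\gamma$ in (\ref{egoal}).

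Split the $t$ rounds into $m=21$ blocks whose lengths $t_i$ differ by at most one. Then $\lambda^{t_i}\asymp n^{-1/42}$, so the error $O(tn^{-1/20})$ in Lemma \ref{ltwo} is $o(\lambda^{2t_i})$. Let $Q_i$ be the transition matrix of block $i$. It commutes with the exchange of $a$ and $a'$, since the rounds act on the left. Put $\gamma_i(x,y)=\frac12\lambda^{t_i}D\phi_n(x)D\psi_n(y)$, and note that $\max|\gamma_i|=o(1)$.

By Lemma \ref{ltwo}, $Q_i(x,\cdot)$ is within $o(\lambda^{2t_i})$ of the product of a law on $\SG_{n-2}$ and the law on $[n]^2$ with density
\[
F(b,b')=n^2K_{t_i}(x(a),b)K_{t_i}(x(a'),b').
\]
The involution exchanges $b$ and $b'$, so this product has bias $\beta_F$. We have $\bar F\ge e^{-2}$ by (\ref{ekb}). By (\ref{espec}) and the continuity of $\phi$, uniformly in $x$,
\[
\|\bar F-1\|=O(\lambda^{t_i}),\qquad\|\gamma_i\|=O(\lambda^{t_i}),\qquad\|\bar F\beta_F-\gamma_i\|=o(\lambda^{t_i}),
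\]
where $\gamma_i(x,\cdot)$ is regarded as a function of $(b,b')$. Hence the average of $\bar F(\beta_F-\gamma_i)^2$ is at most $e^2\|\bar F\beta_F-\bar F\gamma_i\|^2=o(\lambda^{2t_i})$. Likewise the average of $\bar F\beta_F^2$ is $O(\lambda^{2t_i})$. Lemma \ref{lbias}(b) now gives, uniformly in $x$,
\begin{equation}\label{eblock}
\sum_y\bar Q_i(x,y)(\beta_i-\gamma_i)^2=o(\lambda^{2t_i}),\qquad
\sum_y\bar Q_i(x,y)(\beta_i^2+\gamma_i^2)=O(\lambda^{2t_i}).
\end{equation}

Let $\bar X_0={\rm id},\bar X_1,\ldots,\bar X_m$ be the Markov chain with transition matrices $\bar Q_i$, and evaluate $\beta_i$ and $\gamma_i$ at $(\bar X_{i-1},\bar X_i)$. By Lemma \ref{lbias}(a), $\bar X_m$ has law $\bar\nu$ and
\[
\beta_\nu(\bar X_m)=\E\Big[\prod_i\beta_i\,\Big|\,\bar X_m\Big].
\]
Replace the factors $\beta_i$ by $\gamma_i$ one at a time. By (\ref{eblock}) and the Markov property, the total change has second moment $o(\lambda^{2t})$. Also
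\[
\prod_{i=1}^m\gamma_i=\gamma(\bar X_m)H,\qquad H:=\prod_{i=1}^{m-1}\tfrac12D\phi_n(\bar X_i)D\psi_n(\bar X_i).
\]
It therefore remains to show that
\begin{equation}\label{eH}
\E\big[\gamma(\bar X_m)^2(\E[H|\bar X_m]-1)^2\big]=o(\lambda^{2t}).
\end{equation}

By (\ref{eblock}), $\bar Q_i(x,\cdot)$ is within $O(n^{-1/42})$ of $Q_i(x,\cdot)$ in total variation. Combine this with Lemma \ref{ltwo} and (\ref{espec}). The process $(\bar X_i^-,\bar X_i(a),\bar X_i(a'))_{1\le i\le m}$ is then within $O(n^{-1/42})$ of one in which the $2m$ positions are independent, uniform, and independent of the reduced decks. In that process $H$ is independent of the final state and has mean $H_0=\langle\phi_n,\psi_n\rangle^{m-1}\to1$. Since $|H|$ and $|\gamma|/\lambda^t$ are at most $n^{o(1)}$, we conclude that
\[
\E\big|\E[H|\bar X_m]-H_0\big|\le n^{-1/42+o(1)},\qquad\E[\gamma(\bar X_m)^2]=O(\lambda^{2t}).
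\]
These two estimates and the same bounds on $|H|$ and $|\gamma|$ give (\ref{eH}).
\end{proof}

It remains to handle an unfinished round. Integration shows that $T_\theta$ preserves integrals. It is also positive and fixes constants, so it is a contraction of $L^2$.

\begin{lemma}\label{lpart}
Let $\rho$ be the deck after the first $j$ steps of a round, where $j/n\to\theta$. For every $g\in L^2[0,1]$,
\[
\sup_{\|u\|\le1}\E\big[\langle g_n\circ\rho^{-1}-(T_\theta g)_n,u\rangle^2\big]\to0 .
\]
\end{lemma}

\begin{proof}
Both $g\mapsto g_n\circ\rho^{-1}$ and $g\mapsto(T_\theta g)_n$ are contractions, so we may assume that $g$ is continuous on $[0,1]$. Use the slot description. By Azuma's inequality, as for (\ref{eG}), the following hold with probability tending to $1$, uniformly in $r\le s\le j/n$ and in $y$. At time $sn$, the number of cards numbered at most $rn$ that are in slots is $n(e^r-1)e^{-s}+o(n)$, and so there have been $nh(s)/e+o(n)$ evictions. After $j$ throws, $nye^{-\theta}+o(n)$ of the first $yn$ slots are vacant.

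Fix $y\in(0,1)$ different from $e^{\theta-1}h(\theta)$, and let $q=\lceil ny\rceil$. There are three cases.
\begin{itemize}
\item Slot $q$ is occupied, which has limiting probability $1-e^{-\theta}$. Its card is uniform among the cards in slots, so $\rho^{-1}(q)/n$ has limiting density $e^r/(e^\theta-1)$ on $[0,\theta]$.
\item Slot $q$ is vacant and $y=e^{\theta-1}h(s)$ with $s<\theta$. It receives a card evicted at time $sn+o(n)$, so the limiting density is $e^r/(e^s-1)$ on $[0,s]$.
\item Slot $q$ is vacant and $y=1-e^\theta(1-x)$ with $x>\theta$. It receives an untouched card, numbered $xn+o(n)$.
\end{itemize}
Thus $\E[g_n(\rho^{-1}(q))]\to T_\theta g(y)$.

For two distinct such points $y,y'$, the two slots are vacant asymptotically independently. Condition on the vacant set and the eviction times. Then reveal the evicted cards in order, followed by the cards in whichever of the two slots are occupied. Each choice is uniform among the cards available, so the limit laws above also hold conditionally on the earlier choices. Hence the two rescaled cards are asymptotically independent.

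Put $f=g_n\circ\rho^{-1}-(T_\theta g)_n$ and $\Gamma(q,q')=\E[f(q)f(q')]$. By bounded convergence $\|\Gamma\|\to0$, and $\E[\langle f,u\rangle^2]\le\|\Gamma\|\|u\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ta}]
The map $\theta\mapsto T_\theta g$ is continuous into $L^2$ for continuous $g$, by dominated convergence, and hence for all $g\in L^2$. For $\theta<1$ the function $T_\theta\psi$ is strictly increasing near $y=1$, and $T_1\psi=\lambda\psi$. So $\kappa$ is continuous and positive.

Suppose that $\sqrt n\lambda^t\to w\in(0,\infty)$ and $j/n\to\theta$, and put $v=w^2\|\phi\|^2$. Hoeffding's combinatorial central limit theorem \cite{H1} says that, for mean zero vectors $f,g$ and uniform $\sigma$, the sum $\sum_af(a)g(\sigma(a))$ is asymptotically normal provided that
\[
n\,\frac{\max f^2}{\sum f^2}\,\frac{\max g^2}{\sum g^2}\to0 .
\]
The sum has mean $0$ and variance $\sum f^2\sum g^2/(n-1)$.

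Consider any sequence of mean zero vectors $g$ with $\|g\|=O(1)$ and $\max|g|=o(\sqrt n)$. Along a subsequence on which $\|g\|\to c$, the law of $S_g$ under $\pi$ tends to $N(0,vc^2)$; for $c=0$ this follows from the variance. To get uniform integrability, use Maurey's martingale \cite{Ma}, revealing the cards in the positions $b$ in decreasing order of $|g(b)|$. Exchanging two unrevealed cards shows that the increments are at most $4\lambda^t\|\phi\|_\infty|g(b)|$. Their squares have a bounded sum, so $\E_\pi e^{2S_g}=O(1)$. Hence $\E_\pi e^{S_g}=e^{v\|g\|^2/2}+o(1)$. For two such sequences $g,g'$, the functions $F_g=\exp(S_g-v\|g\|^2/2)$ therefore satisfy
\begin{equation}\label{eF}
\E_\pi F_g=1+o(1),\qquad\E_\pi[F_gF_{g'}]=e^{v\langle g,g'\rangle}+o(1).
\end{equation}
Since the sequences were arbitrary, this is uniform over vectors obeying given bounds of the above kind.

By Proposition \ref{pmain} and (\ref{eF}), the density of $X_t$ is $F_{\psi_n}+o(1)$ in $L^1(\pi)$. The deck after $tn+j$ steps is $\rho X_t$, with $\rho$ as in Lemma \ref{lpart} and independent of $X_t$. Its density is therefore $\E_\rho F_{g_\rho}+o(1)$ in $L^1(\pi)$, where $g_\rho=\psi_n\circ\rho^{-1}$. Put $\bar g=(T_\theta\psi)_n$, which has $\max|\bar g|=o(\sqrt n)$ because $T_\theta\psi\in L^2$. Let $\rho'$ be an independent copy of $\rho$. By Lemma \ref{lpart}, the bounded variables $\langle g_\rho,\bar g\rangle$ and $\langle g_\rho,g_{\rho'}\rangle$ both tend to $\|T_\theta\psi\|^2$ in probability. So (\ref{eF}) gives
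\[
\E_\pi\big[(\E_\rho F_{g_\rho}-F_{\bar g})^2\big]=\E e^{v\langle g_\rho,g_{\rho'}\rangle}-2\E e^{v\langle g_\rho,\bar g\rangle}+e^{v\|\bar g\|^2}+o(1)\to0 .
\]
With $z=w\kappa(\theta)$ and $Z$ standard normal, it follows that
\[
d_n(tn+j)=\tfrac12\E_\pi|F_{\bar g}-1|+o(1)\to\tfrac12\E\big|e^{zZ-z^2/2}-1\big|=2\Phi(z/2)-1 .
\]

For fixed $j$, the distance $d_n(tn+j)$ is nonincreasing in $t$, since an extra round can be regarded as an independent factor on the right. If $\sqrt n\lambda^t\to\infty$, increase $t$ until $\sqrt n\lambda^t\in[A,A/\lambda)$, apply the limit just proved along subsequences, and let $A\to\infty$. This gives $d_n(tn+j)\to1$. In the same way, $\sqrt n\lambda^t\to0$ implies $d_n(tn+j)\to0$. Every sequence $(t(n),j(n))$ has a subsequence along which $j/n$ converges and $\sqrt n\lambda^t$ converges in $[0,\infty]$. The convergence is therefore uniform. The formula for $\tmix(\ep)$ follows, because $\kappa$ is bounded above and away from $0$.
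\end{proof}

\section{Appendix: the shuffle without relabeling}

Here we prove Theorem \ref{tb}. The upper bound is proved for every starting order, and the lower bound for the sorted one. Each step of CCR preserves $\pi$, so the distance is nonincreasing in the number of steps.

\begin{proof}[Proof of the upper bound]
Apply Lemma \ref{llist}, starting with the whole deck as the list. Represent the list by {\em tokens}, token $i$ being initially on the card in position $i$. When a card with a token is moved, the token jumps to a uniformly chosen card. It dies if that card has a token, which includes the card it came from. Given the tokens, the deck is uniform among the decks in which the cards with tokens appear in the order of their tokens.

A token jumps again in the same round only if it lands on a later card. So the expected number of its jumps in a round is at most $(1+1/n)^{n-1}\le e$.

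We need two facts about the number $L_u$ of tokens after $u$ rounds. A jump made when there are $L$ tokens is fatal with probability $L/n$. Each of the first $u$ rounds contains at least $L_u$ jumps, all made with $L\ge L_u$, and at most $n$ tokens die. Hence
\begin{equation}\label{efew}
\E[(L_u/n)^2]\le1/u .
\end{equation}
Next, once the number of tokens has fallen to $L_*=\lfloor n/\log^2n\rfloor$, the expected number of deaths in $O(\log n)$ further rounds is $O(L_*^2n^{-1}\log n)=o(L_*)$. Hence
\begin{equation}\label{emany}
\Pro\big(L_u<n/(3\log^2n)\big)\to0\qquad\mbox{if }u=O(\log n).
\end{equation}

Consider a {\em free} token, which jumps in the same way but never dies. If it starts a round on card $a$, it jumps from card $c>a$ with probability $n^{-1}(1+1/n)^{c-a-1}$. Summing over the last jump, we find that it ends the round on card $b$ with probability
\[
\frac1n\Big((1+1/n)^{n-a}-{\bf 1}\{b>a\}(1+1/n)^{b-a-1}\Big).
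\]
So for fixed $j$, its law after $j$ rounds is within $o(1)$ in total variation, uniformly in $a$, of $(\int_{I_b}\tilde k_j(a/n,y)\,dy)_b$. Here $\tilde k_j$ is the $j$-step kernel of
\[
\tilde k(r,y)=e^{1-r}-{\bf 1}\{y>r\}e^{y-r}.
\]
Integration shows that $2(1-y)$ is a stationary density for $\tilde k$.

The Markov operator $\tilde Kf(r)=\int\tilde k(r,y)f(y)\,dy$ on $C[0,1]$ satisfies
\[
(\tilde Kf)'=f-\tilde Kf,\qquad\tilde Kf(1)=\int_0^1f .
\]
The first identity shows that $\tilde K$ is compact. It also shows that an eigenfunction with eigenvalue $z\ne0$ is a multiple of $e^{\zeta r}$, where $z=1/(1+\zeta)$. The second identity then becomes $e^\zeta=1+\zeta$. So the nonzero eigenvalues are the numbers $e^{-\zeta}$ for the roots $\zeta$ of this equation. They have modulus at most $1$, and modulus $1$ forces $\Re\zeta=0$ and $|1+\zeta|=1$, that is, $\zeta=0$. The eigenvalue $1$ has no Jordan block, since the powers of $\tilde K$ are bounded. Nonzero roots exist and give the stated value of $\alpha$; see \cite[Theorem 1 and Lemma 3]{MNP}. By the spectral radius formula,
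\[
\sup_r\int_0^1|\tilde k_j(r,y)-2(1-y)|\,dy\le e^{-\alpha j+o(j)} .
\]
Also $\tilde k_2(r,y)\le e\int_0^1\tilde k(x,y)\,dx=e(e-e^y)\le e^2(1-y)$. Using this for the last two rounds, we get
\begin{equation}\label{erel}
\sup_{r,y}\left|\frac{\tilde k_j(r,y)}{2(1-y)}-1\right|\le e^{-\alpha j+o(j)} .
\end{equation}

Now tag two tokens, and let $\tau$ exchange them. Let $Q$ be the transition matrix of the token system over $j$ rounds, restricted to the configurations in which both are alive. It is substochastic and commutes with $\tau$. Start from a configuration $x$ with at most $\eta n$ tokens. Compare the system with one in which the two tagged tokens are free, independent, and invisible to the others. The two systems can be coupled to agree until some token jumps onto a tagged one, or a tagged one jumps onto a card with a token. This has probability at most
\[
ej\,\eta n\cdot\frac2n+2ej\cdot\eta=4ej\eta .
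\]
By (\ref{erel}), the product of two discretized laws $\tilde k_j(r,\cdot)$ and $\tilde k_j(r',\cdot)$ has bias at most $e^{-\alpha j+o(j)}$ in absolute value. Fix $\ep\in(0,1)$, and choose first $j$ large and then $\eta$ small. By Lemma \ref{lbias}(b), for all large $n$ and all such $x$,
\begin{equation}\label{eQ}
\Delta(Q(x,\cdot))\le e^{-2\alpha(1-\ep)j}.
\end{equation}

First run $\lceil\sqrt{\log n}\rceil$ rounds. By (\ref{efew}), with probability tending to $1$ at most $\eta n$ tokens remain. Condition on such a configuration $x$, and run $m=O(\log n)$ blocks of $j$ rounds. Let $A$ be the set of surviving tokens and $A'$ the set of cards that carry them. Given $A$ and $A'$, the configuration is a random bijection $A\to A'$, with law $\nu_{A,A'}$ say. If this bijection were uniform, the deck would be uniform. By Lemma \ref{lpoin} with $\varpi$ uniform, the squared distance of $\nu_{A,A'}$ from uniform is at most $C|A|^{-1}\sum_{\tau\subset A}\Delta(\nu_{A,A'})$. For each pair $\tau$ of tokens, Lemma \ref{lbias}(a) and (\ref{eQ}) give
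\[
\E\big[{\bf 1}\{\tau\subset A\}\Delta(\nu_{A,A'})\big]=\Delta(Q^m(x,\cdot))\le e^{-2\alpha(1-\ep)jm}.
\]
By (\ref{emany}), convexity and Cauchy--Schwarz, the distance of the deck from uniform is at most
\[
o(1)+\big(Cn(\log n)^2e^{-2\alpha(1-\ep)jm}\big)^{1/2}.
\]
This tends to $0$ for $m=\lceil(1+\ep)\log n/(2\alpha(1-\ep)j)\rceil$. Since $\ep$ is arbitrary, the upper bound follows.
\end{proof}

\begin{proof}[Proof of the lower bound]
We use the barrier of \cite{MNP}, but control its fluctuations through an exact eigenfunction, as in Wilson's method \cite{Wi} and in \cite{MPS}.

Place a barrier below the top $b$ cards of the sorted deck. A card inserted into the gap containing the barrier stays on the side it came from. Let $\chi_N$ indicate that the card moved at step $N$ lands above the barrier, and put $\chi_{i-n}={\bf 1}\{i\le b\}$ for $i\in[n]$. After $N$ steps there are $\sum_{i=1}^n\chi_{N-n+i}$ cards above the barrier. Given the past, the probability that $\chi_{N+1}=1$ is this number divided by $n$.

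Let $\zeta$ be a root of $e^\zeta=1+\zeta$ with real part $\alpha$. By Hurwitz's theorem there are $\zeta_n\to\zeta$ with $e^{\zeta_n}-1=n(1-e^{-\zeta_n/n})$. Put $z=e^{-\zeta_n/n}$ and $f_i=z^{-i}-1$ for $0\le i\le n$. The $f_i$ are bounded, and the equation for $\zeta_n$ gives
\[
f_{i-1}+f_n/n=zf_i,\qquad\sum_{i=1}^nf_i=0 .
\]
So $F_N=\sum_{i=1}^nf_i\chi_{N-n+i}$ satisfies $\E[F_{N+1}|\mbox{past}]=zF_N$. It follows that
\[
\E F_N=z^NF_0,\qquad\Var(F_{N+1})\le|z|^2\Var(F_N)+|f_n|^2 .
\]
Since $1-|z|^2\sim2\alpha/n$, we get $\Var(F_N)=O(n)$ uniformly in $N$.

Take $b=\lfloor xn\rfloor$, where $x\in(0,1)$ satisfies $\int_0^x(e^{\zeta r}-1)\,dr\ne0$. Then $|F_0|\ge cn$. If $N\le(1-\ep)n\log n/(2\alpha)$, then $|\E F_N|\ge n^{(1+\ep)/2-o(1)}$. By Chebyshev's inequality, $|F_N|>\sqrt n\log n$ with probability tending to $1$.

Give the card with label $N+i$ modulo $n$ the weight $f_i$. Then $F_N$ is the total weight of some top segment of the deck. For a uniform deck, Hoeffding's inequality for sampling without replacement \cite{H2} shows that a given top segment has total weight exceeding $\sqrt n\log n$ in modulus with probability at most $4e^{-c\log^2n}$. So with probability tending to $1$ no top segment does. Hence the distance from uniform after $N$ steps tends to $1$.
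\end{proof}

\end{document}
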